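\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\sep}{\mathrm{sep}}
\allowdisplaybreaks

\begin{document}

\title{Near-Tight Approximation Schemes for\\ Dynamic Joint Replenishment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the joint replenishment problem with constant demand rates, \citet{Segev25} computes a policy whose cost is within factor $1+\eps$ of the dynamic optimum in $2^{\tilde O(1/\eps^4)}\cdot|\mathcal I|^{O(1)}$ time. He asks whether this can be done faster, and whether optimal dynamic policies are hard to compute at all. We answer both questions, in continuous as well as in discrete time:
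\begin{itemize}
\item {\em Faster approximation schemes}: We give a deterministic $(1+\eps)$-approximation that runs in $2^{\tilde O(1/\sqrt\eps)}+|\mathcal I|^{O(1)}$ time. In the discrete model, the number of periods may be written in binary.
\item {\em A matching lower bound}: Both problems are strongly NP-hard. Moreover, a running time of $2^{O((1/\eps)^{1/2-\eta})}\cdot|\mathcal I|^{O(1)}$ for a fixed $\eta>0$ would solve 3SAT with $s$ clauses in $2^{O(s^{1-\eta})}$ time. The exponent $1/2$ is therefore optimal under the Satisfiability Hypothesis.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

When several items share a fixed ordering cost, it pays to replenish them together, although each of them has its own preferred frequency. The joint replenishment problem asks for the best compromise, and has been studied since the 1960s; see \citet{KhoujaG08} for a survey. Most of this literature concerns \emph{periodic} policies, in which the orders of each item are evenly spaced. This paper concerns \emph{dynamic} policies, in which they may be placed arbitrarily. We determine how the time needed to approximate the dynamic optimum grows with the required accuracy.

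\subsection{Model formulation}

\paragraph{The continuous setting.} There are $n$ items, each consumed at unit rate along $[0,\infty)$, and shortages are forbidden. An order of item $i$ costs $K_i$, and holding one unit for one time unit costs $2H_i$. A further cost of $K_0$ is paid at each time when at least one item is ordered. All parameters are positive rationals.

Once the ordering times are fixed, inventory is pointwise smallest when each order lasts exactly until the next one. We therefore describe a policy by its \emph{schedules} $S_1,\ldots,S_n$, where $S_i$ is the set of ordering times of item $i$; this set is unbounded, is locally finite, and contains $0$. The joint orders are $S=\bigcup_iS_i$. The interval between successive points of $S_i$ is a \emph{gap}, and a gap of length $\Delta$ costs $K_i+H_i\Delta^2$. The objective is the long-run average joint ordering cost plus the long-run average costs of the items, each defined by a $\limsup$. Its infimum is denoted by $\opt$. We write
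\[ \rho_i=K_i/H_i \qquad\text{and}\qquad \tau_i=\sqrt{\rho_i} \]
for the \emph{ratio} and the \emph{ideal gap} of item $i$. A policy that repeats a finite pattern forever is called \emph{cyclic}.

\paragraph{The discrete setting.} Here the horizon is $[0,T)$ and $0\in S_i\subseteq\{0,\ldots,T-1\}$. The last gap of each item ends at $T$. With $Q(S_i)$ standing for the sum of squared gap lengths, we minimize
\[ K_0|S|+\sum_{i\in[n]}C_i(S_i), \qquad\text{where } C_i(S_i)=K_i|S_i|+H_iQ(S_i). \]
In both settings, $|\mathcal I|$ is the length of the input in binary.

\subsection{Known results and open questions}

\paragraph{Approximation algorithms.} Power-of-2 policies come within about $2\%$ of the continuous-time dynamic optimum \citep{Roundy85,JacksonMM85}. For the discrete model, \citet{Segev14} gave a quasi-polynomial approximation scheme, and \citet{NonnerS13} gave one that runs in $2^{2^{O(1/\eps)}}\cdot(nT)^{O(1)}$ time. The closest work to ours, and to our knowledge the state of the art, is that of \citet{Segev25}. His running times are $2^{\tilde O(1/\eps^4)}\cdot(nT)^{O(1)}$ in discrete time and $2^{\tilde O(1/\eps^4)}\cdot|\mathcal I|^{O(1)}$ in continuous time. Approximation schemes for periodic policies \citep{SegevMS} compete against a weaker benchmark.

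\paragraph{Hardness results.} Optimizing over periodic policies is related to integer factorization \citep{SchulzT11}, and is strongly NP-hard \citep{CohenHillelY18,TuisovY20}. These proofs use the even spacing of orders in an essential way. For dynamic policies, strong NP-hardness is known when demands vary over time \citep{ArkinJR89}. We know of no hardness result for dynamic policies with constant demand rates.

\paragraph{Open questions.} The concluding section of \citet{Segev25} raises the following two questions, among others.
\begin{enumerate}
\item {\em Running time}: How much can the $2^{\tilde O(1/\eps^4)}$ term be reduced?
\item {\em Intractability}: Can any lower bound be proved on the complexity of computing optimal dynamic policies?
\end{enumerate}

\subsection{Main contributions}

Our main result lowers the exponent of $1/\eps$ from $4$ to $1/2$.

\begin{theorem}\label{thm:cont}
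For every $\eps\in(0,\frac12]$, a cyclic policy of cost at most $(1+\eps)\cdot\opt$ for the continuous-time problem can be computed deterministically in time
\[ 2^{O(\eps^{-1/2}\log^2(1/\eps))}+|\mathcal I|^{O(1)} . \]
\end{theorem}

\paragraph{First milestone: Faster approximation schemes.} In Section~\ref{sec:alg}, we derive Theorem~\ref{thm:cont} from its discrete counterpart. The latter also improves the dependence on the horizon, from polynomial in $T$ to polynomial in $\log T$.

\begin{theorem}\label{thm:disc}
The same guarantee and running time hold for the discrete-time problem, with $T$ given in binary and the policy returned in compact form.
\end{theorem}

The main step shows that items whose ratios are within factor $2$ of each other can be merged into $O(1/\delta)$ items, at a relative loss of only $\delta^2$. Both algorithms also return a \emph{$(1+\eps)$-estimate}, meaning a number in $[\opt,(1+\eps)\cdot\opt]$.

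\paragraph{Second milestone: A matching lower bound.} Sections~\ref{sec:construction} and~\ref{sec:sound} are devoted to the next result.

\begin{theorem}\label{thm:hard}
In each of the two settings:
\begin{enumerate}
\item Computing $\opt$ is strongly NP-hard. Unless $\mathrm P=\mathrm{NP}$, a $(1+\eps)$-estimate cannot be computed in time polynomial in $|\mathcal I|$ and $1/\eps$.
\item If $(1+\eps)$-estimates can be computed in $2^{O((1/\eps)^{1/2-\eta})}\cdot|\mathcal I|^{O(1)}$ time for some fixed $\eta\in(0,\frac12)$, then 3SAT with $s$ clauses can be solved in $2^{O(s^{1-\eta})}$ time.
\end{enumerate}
\end{theorem}

The Satisfiability Hypothesis of \citet{StearnsH90} rules out such 3SAT algorithms. We do not assume the stronger Exponential Time Hypothesis, whose refutation was recently announced; see \citet{MIT26}.

\paragraph{Origins of the ideas.} Merging items of \emph{equal} ratio is due to \citet{Segev14}. The separate treatment of extreme ratios and the use of nested grids follow \citet{Segev25}. Our merging lemma is an analog, for lot sizing, of the $\tilde O(\eps^{-1/2})$-size coreset of \citet{HuangHHW23} for the one-dimensional $1$-median, which refines the buckets of \citet{HarPeledK07}. Dynamic programming for a fixed number of items goes back to \citet{Zangwill66} and \citet{Veinott69}. Encoding constraints by products of primes is familiar from the periodic hardness proofs cited above. The new part of our reduction is the mechanism that stops a dynamic policy from evading this encoding.

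\section{Faster Approximation Schemes}\label{sec:alg}

It suffices to obtain a ratio of $1+O(\eps)$ when $1/\eps$ is the square of an integer. Until Section~\ref{subsec:cont}, we work in the discrete setting.

\subsection{Useful bounds for single-item schedules}

Consider a schedule with $N$ orders at real times in $[0,T)$. Adding an order cannot increase $Q$. By the Cauchy--Schwarz and AM--GM inequalities,
\begin{equation}\label{eq:basic}
Q\ge T^2/N \qquad\text{and}\qquad K_iN+H_iQ\ge2H_i\tau_iT .
\end{equation}
Suppose that we round all orders down to a grid containing $0$, and that none moves by more than $\beta$. Each gap grows by at most $\beta$, so the new sum of squares satisfies
\begin{equation}\label{eq:round}
Q'\le Q+2\beta T+N\beta^2 .
\end{equation}
Rounding several schedules to the same grid does not increase their number of joint orders.

\subsection{Step 1: Fusing items with a quadratic loss}

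To \emph{fuse} a group $G$ of items is to replace it by one item with parameters $K_G=\sum_{i\in G}K_i$ and $H_G=\sum_{i\in G}H_i$. A schedule for this item has the same cost as when it is followed by all members of $G$. For a set $S\ni0$ of joint orders, let $c_i(S)=\min\{C_i(S'):0\in S'\subseteq S\}$, and define $c_G(S)$ in the same way.

\begin{lemma}\label{lem:fuse}
Let $\delta\in(0,1]$. Items whose ratios lie in $[a,2a]$ can be partitioned in polynomial time into at most $3/\delta+1$ groups such that, for every $S$,
\[ \sum_Gc_G(S)\le(1+\delta^2)\cdot\sum_ic_i(S) . \]
\end{lemma}
\begin{proof}
Number the items so that $\rho_1\le\rho_2\le\cdots$, and let $H_\Sigma=\sum_iH_i$. Scan them in this order. The next item joins the current group if afterwards the ratios in this group differ by at most $\delta a$ and $H_G\le\delta H_\Sigma$. Otherwise, it opens a new group. For consecutive groups $G$ and $G'$, either their first ratios differ by more than $\delta a$, or $H_G+H_{G'}>\delta H_\Sigma$. The former happens at most $1/\delta$ times, and the latter at most $2/\delta$ times.

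Now fix $S$. Let $N_i$ and $Q_i$ be the size and the sum of squares of a schedule attaining $c_i(S)$, using the same schedule for equal ratios. For $i<j$, the optimality of these two schedules gives
\begin{equation}\label{eq:exchange}
0\le(\rho_iN_j+Q_j)-(\rho_iN_i+Q_i)\le(\rho_j-\rho_i)(N_i-N_j).
\end{equation}
In particular, $N_1\ge N_2\ge\cdots$. Let each group follow the schedule of its last item. A singleton loses nothing. By~\eqref{eq:exchange}, any other group $\{i,\ldots,j\}$ loses at most $\delta H_\Sigma\cdot\delta a\cdot(N_i-N_j)$. By monotonicity, the differences $N_i-N_j$ add up to at most $N_1$, so the total loss is at most $\delta^2H_\Sigma\,aN_1$. Finally, for every $i$,
\[ aN_1\le\rho_1N_1+Q_1\le\rho_1N_i+Q_i\le c_i(S)/H_i , \]
and hence $H_\Sigma\,aN_1\le\sum_ic_i(S)$.
\end{proof}

\subsection{Step 2: Removing slow items}

\paragraph{Item classification.} Fix an optimal policy $(S_1^*,\ldots,S_n^*)$, with joint orders $S^*$ and $N^*=|S^*|$. We try every power of two $\hat N<2T$ and set $\lambda=T/\hat N>\frac12$. The guess is \emph{correct} when $N^*\le\hat N<2N^*$. In this case, by~\eqref{eq:basic},
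\begin{equation}\label{eq:guess}
N^*\le T/\lambda<2N^* \qquad\text{and}\qquad Q(S')\ge\lambda T\ \text{ for every schedule }S'\subseteq S^* .
\end{equation}
Item $i$ is \emph{fast} if $\rho_i<\eps\lambda^2$, \emph{slow} if $\rho_i>\lambda^2/\eps^4$, and \emph{moderate} otherwise.

\paragraph{The policy for slow items.} For a slow item $i$, let $N_i$ be a positive integer minimizing the convex expression $K_iN_i+H_iT^2/N_i$, and let $F_i$ be the minimum. By~\eqref{eq:basic}, $2H_i\tau_iT\le F_i\le C_i(S_i^*)$. We order this item at the times $jT/N_i$, for $0\le j<N_i$, rounded down to multiples of $\Gamma=\lceil\lambda/\eps\rceil$. Since $\Gamma\le3\lambda/\eps\le3\eps\tau_i$, inequality~\eqref{eq:round} bounds its cost by
\begin{equation}\label{eq:slow}
F_i+H_i(2\Gamma T+N_i\Gamma^2)\le F_i+6\eps H_i\tau_iT+9\eps^2K_iN_i\le(1+12\eps)F_i .
\end{equation}
Apart from time $0$, the slow items use at most $T/\Gamma$ joint orders. For the correct guess, this is at most $2\eps N^*$.

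\subsection{Step 3: Grid-aligned policies for the other items}

We fuse all fast items into one group. The moderate ratios are covered by $O(\log\frac1\eps)$ intervals of the form $[a,2a]$, and we apply Lemma~\ref{lem:fuse} with $\delta=\sqrt\eps$ to each. This leaves $\hat n=O(\eps^{-1/2}\log\frac1\eps)$ fused items, each with ideal gap $\tau_G\le\lambda/\eps^2$.

Let $\Gamma_1=\lceil\eps\lambda\rceil$ and $\Gamma_2=\Gamma_1/\eps^4\ge\lambda/\eps^3$. A policy for the fused items is \emph{aligned} if it orders only at multiples of $\Gamma_1$, and places a joint order containing all of them at every multiple of $\Gamma_2$ in $[0,T)$.

\begin{lemma}\label{lem:aligned}
For the correct guess, some aligned policy costs at most
\[ (1+O(\eps))\cdot\Big(K_0N^*+\sum_{i\text{ not slow}}C_i(S_i^*)\Big). \]
\end{lemma}
\begin{proof}
Let the fast group order at all points of $S^*$. By~\eqref{eq:guess}, each of its members pays
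\[ H_i(\rho_iN^*+Q(S^*))\le H_i(\eps\lambda T+Q(S_i^*))\le(1+\eps)C_i(S_i^*). \]
Give every other group its best schedule inside $S^*$. By Lemma~\ref{lem:fuse}, this loses a factor of at most $1+\eps$.

Next, round all orders down to multiples of $\Gamma_1$. As they are integers, they move by at most $\Gamma_1-1\le\eps\lambda$. By~\eqref{eq:round} and~\eqref{eq:guess}, each sum of squares $Q$ grows by at most $2\eps\lambda T+N^*\eps^2\lambda^2\le3\eps Q$.

Finally, add full orders at the positive multiples of $\Gamma_2$. Their number is at most $\eps^3T/\lambda\le2\eps N^*$. Group $G$ pays at most $H_G\tau_G^2\eps^3T/\lambda\le\eps H_G\tau_GT$ for them, which by~\eqref{eq:basic} is at most an $\eps$-fraction of its cost.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:disc}.} The multiples of $\Gamma_2$ split an aligned policy into independent blocks. All blocks except the last are identical, so at most two need to be solved. A block has at most $1/\eps^4$ grid points. We process them from left to right, with a state that records the latest order of each fused item, and with one transition for each subset of these items. This dynamic program finds an optimal aligned policy in $(1/\eps)^{O(\hat n)}$ arithmetic operations on numbers of polynomial length.

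For each guess, we combine this policy with the one for slow items. The resulting cost is at most the cost of the aligned policy, plus $K_0T/\Gamma$, plus the left-hand sides of~\eqref{eq:slow}. We return the guess with the smallest such bound, which by Lemma~\ref{lem:aligned} is $(1+O(\eps))\cdot\opt$. The output consists of the groups, the grid spacings, two block patterns, and the integers $N_i$. The running time is $2^{O(\eps^{-1/2}\log^2(1/\eps))}\cdot|\mathcal I|^{O(1)}$, and the additive form follows from $xy\le x^2+y^2$. \qed

\subsection{Step 4: From continuous to discrete time}\label{subsec:cont}

Since $T$ may now be exponential, a direct discretization is enough. Scale the costs to integers, and let $\Lambda=\frac1\eps(K_0+\sum_i(K_i+H_i))$. Dividing $[0,\Lambda)$ into periods of length $1/\Lambda$ gives a discrete instance with $T=\Lambda^2$ and holding parameters $H_i/\Lambda^2$. Repeating a solution of cost $F$ gives a cyclic policy of cost $F/\Lambda$. Hence, Theorem~\ref{thm:cont} follows from Theorem~\ref{thm:disc} and the next lemma.

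\begin{lemma}\label{lem:disc}
This discrete instance has a solution of cost at most $(1+4\eps)\Lambda\cdot\opt$, where $\opt$ is the continuous-time optimum.
\end{lemma}
\begin{proof}
A policy of cost below $\opt+\eps$ pays at most $\Lambda(\opt+\eps)$ in some interval $[j\Lambda,(j+1)\Lambda)$. Add a full order at its left end, at a cost of at most $\eps\Lambda$, and truncate the last gaps at its right end. Then round the orders down to multiples of $1/\Lambda$. If item $i$ has $N_i$ orders, then by~\eqref{eq:round} the rounding costs at most $\sum_iH_i(2+N_i/\Lambda^2)\le2\eps\Lambda+\eps\sum_iK_iN_i$. The total is at most $(1+\eps)\Lambda(\opt+2\eps)+2\eps\Lambda$. The claim follows from the single-item bound $\opt\ge2\sqrt{K_1H_1}\ge2$.
\end{proof}

\section{Construction of Hard Instances}\label{sec:construction}

This section describes a reduction from 3SAT to the continuous-time problem, and derives Theorem~\ref{thm:hard} from a formula for the optimum of the resulting instance. One direction of that formula is proved in Section~\ref{subsec:complete}, and the other in Section~\ref{sec:sound}.

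\subsection{Technical overview}

\paragraph{Energy.} The cost of a gap can be written as
\[ K_i+H_i\Delta^2=2H_i\tau_i\Delta+H_i(\Delta-\tau_i)^2 . \]
We call $\Delta-\tau_i$ the \emph{error} of this gap and $H_i(\Delta-\tau_i)^2$ its \emph{energy}. A cyclic policy thus costs $2\sum_iH_i\tau_i+\Phi$, where the \emph{excess} $\Phi$ is the joint ordering cost plus the energy, per unit of time. Let $\Phi^*=\opt-2\sum_iH_i\tau_i$. We specify each item by $\tau_i$ and $H_i$, setting $K_i=H_i\tau_i^2$.

\paragraph{The plan.} We encode a three-terminal cut problem. Each vertex becomes an item whose ideal gap is proportional to a product of primes. Adjacent vertices differ in a single prime, so they meet often if their phases agree. These phases play the role of labels.

The difficulty is that a dynamic policy can move its orders to create meetings we did not plan. We therefore make $K_0$ so large that vertex items can rarely afford joint orders of their own. They alternate between the orders of a \emph{clock}, at the integers, and those of \emph{gates}, one for each prime, which occasionally pass close to half-integers. A vertex item needs the gates of all its primes, and this confines it to a few tracks. Two \emph{sponsors} pay almost the whole cost of certain optional joint orders. The remainder is worth paying only when at least two vertex items benefit, and this rewards uncut edges. Finally, a \emph{separator} forces the three terminal types into different phases.

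Up to factors $k^{\eta}$, where $\eta>0$ is as small as we wish, $k$ vertex items can be given ideal gaps of about $k$. The optimum is then about $k^2$, while the rewards are worth about $1$. This is where $k\approx1/\sqrt\eps$ comes from.

\subsection{Step 1: From formulas to words}

A \emph{terminal graph} is a simple graph in which some leaves are marked as terminals, each with a type in $\{0,1,2\}$. No two terminals are adjacent or share a neighbor. A \emph{labeling} gives each vertex a label in $\{0,1,2\}$, with terminals receiving their types. Let $\val(G)$ be the largest number of edges whose ends get equal labels.

\begin{lemma}[Known]\label{lem:source}
There are constants $\alpha>0$ and $\Delta_0$ with the following property. A 3SAT formula with $s$ clauses can be mapped in polynomial time to a number $\xi$ and a terminal graph $G_0$, with $k\le s\cdot\mathrm{polylog}(s)$ vertices and degrees at most $\Delta_0$. If the formula is satisfiable then $\val(G_0)\ge\xi$, and otherwise $\val(G_0)\le\xi-\alpha k$.
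\end{lemma}

This lemma combines published reductions. The PCP of \citet{Dinur07}, followed by the linear-size reductions of \citet{PapadimitriouY91} and \citet{BermanK99}, gives a bounded-degree Max-Cut instance with $s\cdot\mathrm{polylog}(s)$ edges, whose optima in the two cases differ by a constant fraction of the edges; see the proof of Theorem~6.1 in \citet{FotakisLP15}. \citet{DahlhausJPSY94} replace each edge by a fixed gadget with integer weights, attached to its ends and to three common terminals. The minimum three-terminal cut is then a fixed multiple of the number of original edges, minus the maximum cut. To obtain a terminal graph with the same minimum cut, we replace each edge of weight $j$ by $j$ paths of length three, and split the terminals into leaves.

\paragraph{Conventions.} Fix an integer $r\ge11$ and a prime $d\ge\Delta_0+7$. From now on, asymptotic notation refers to $k\to\infty$, and hidden constants may depend on $r$ and $d$. Choose a prime $p$ such that
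\[ q=\lceil p^{1-2/r}\rceil \qquad\text{satisfies}\qquad k=\Theta(q^{d-4}). \]
A \emph{word} over an alphabet $\cB=\cB_0\uplus\cdots\uplus\cB_{d-1}$ is a set with one letter from each part. We take $\cB_0=\{*\}$ and $\cB_1=\{\circ,t_0,t_1,t_2\}$. When vertices $u$ and $v$ have words $\cB(u)$ and $\cB(v)$, let $\dist(u,v)=|\cB(u)\setminus\cB(v)|$.

Obtain $G$ from $G_0$ by replacing each edge between non-terminals by a path with $d-2$ edges. This graph has $O(k)$ vertices and edges, and $\val(G)-\val(G_0)$ equals the number of added edges.

\begin{lemma}\label{lem:words}
In polynomial time, we can assign words to the vertices of $G$, over an alphabet of size $B=O(q)$, such that:
\begin{enumerate}
\item Terminals of type $\theta$ have the letter $t_\theta$, and all other vertices have the letter $\circ$.
\item Adjacent vertices have $\dist(u,v)=1$.
\item The sum of $p^{-\dist(u,v)}$ over pairs of distinct non-adjacent vertices is $o(k/p)$.
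\end{enumerate}
\end{lemma}
\begin{proof}
Color each new path so that it uses each of the colors $2,\ldots,d-1$ once, and so that edges with a common end have different colors. The end edges can be colored greedily, since $d\ge\Delta_0+7$. Deleting the edges of color $j$ leaves components of size $O(1)$, called $j$-clusters. Each contains exactly one non-terminal vertex $a$ of $G_0$.

Fix a proper vertex coloring $\phi$ of $G_0$ with $\Delta_0+1$ colors, and let $\cB_j$ consist of $\Delta_0+1$ disjoint sets of $q$ letters. The $j$-cluster of $a$ independently receives a uniform letter from set number $\phi(a)$. Letters from $\cB_1$ are assigned by property~1. The ends of an edge of color $j$ differ exactly in $\cB_j$, and the ends of a terminal edge differ exactly in $\cB_1$. This proves property~2.

Each color that puts $u$ and $v$ in different clusters contributes a factor of at most $\frac1q+\frac1p\le\frac2q$ to the expectation of $p^{-\dist(u,v)}$. Hence, pairs that share no cluster contribute $O(k^2/q^{d-2})=O(k/q^2)$ in total. There are $O(k)$ other non-adjacent pairs, and each contributes $O(1/q^2)$:
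\begin{itemize}
\item If $u$ and $v$ lie on one path, they are separated by the colors of the two or more edges between them.
\item If they lie on different paths out of $a$, they are separated by the colors of the first edges of these paths.
\item If one is a terminal, then the other is not. They differ in $\cB_1$ and are separated by at least one color.
\end{itemize}
The expected sum is therefore $O(k/q^2)=o(k/p)$. The conditional expectation of each term is an explicit product, so the method of conditional expectations makes this construction deterministic.
\end{proof}

\subsection{Step 2: From words to items}

\paragraph{Primes.} Let $\ell_1$, $\ell_2$, and $(p_b)_{b\in\cB}$ be the first $B+2$ primes above $p$. By the prime number theorem, all of them are $(1+o(1))p$. Let $M=p^{r+6}$, which is odd.

For $b\ne*$, choose distinct primes $m_b\in[M^3,2M^3]$ that lie in an interval of length $M^2/p$ and have a common residue $\mu$ modulo $3M$. They exist because $\Omega(M^3/\log M)$ primes fall into $3M^2p$ combinations of an interval and a residue. Choose also a prime $m_*\in[p^2M^3,2p^2M^3]$. Let $\sigma_b=\frac1{2m_b}$, which is the distance from any half-integer to $\frac1{m_b}\Z$, and let $\sigma=\max_b\sigma_b$. Then
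\begin{equation}\label{eq:sigma}
\sigma_b\le\sigma\le\Big(1+\frac1{Mp}\Big)\sigma_b\ \text{ for }b\ne*, \qquad \sigma=\Theta(M^{-3}), \qquad \sigma_*=\Theta(\sigma/p^2).
\end{equation}
Set $R_b=3dMp_b$ for $b\in\{t_0,t_1,t_2\}$, and $R_b=dMp_b$ for all other letters.

\paragraph{Costs and items.} Let
\[ U=k\sigma^2p^6,\qquad \kappa=6\sigma\sigma_*,\qquad K_0=4U+\kappa,\qquad W=Mp^{d+r+2},\qquad H=M^{24}K_0W . \]
The instance consists of the following items.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Item & Ideal gap $\tau_i$ & $H_i$\\\hline
clock & $1$ & $H$\\
gate $b\in\cB$ & $R_b/m_b$ & any value in $[H,2H]$\\
sponsor $g_j$, for $j=1,2$ & $\frac12\ell_jR_*$ & $U/\sigma_*^2$\\
separator & $\frac12dMp_{t_0}p_{t_1}p_{t_2}\ell_1^{d-1}$ & $k/p^4$\\
vertex $v$ of $G$ & $\frac32M\ell_1\ell_2\prod_{b\in\cB(v)}p_b$ & $1$
\end{tabular}
\end{center}
The clock and the gates are called \emph{stiff}. The sum of $1/\tau_i$ over these items is $O(pM^2)$. Every other ideal gap is an odd multiple of $M/2$, and in particular a half-integer. With $\bar\tau=\frac32Mp^{d+2}$, we have $\tau_v=(1+o(1))\bar\tau$ and $\tau_{\sep}=\Theta(\bar\tau)$. Define
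\begin{gather*}
\nu=1+\sum_{b\in\cB}\frac{1-1/m_b}{\tau_b},\qquad \Phi_0=K_0\nu+\frac U{\tau_{g_1}}+\frac U{\tau_{g_2}},\\
\Phi_1=\Big(1-\frac1d\Big)\sum_v\frac{\sigma^2}{\tau_v},\qquad \gamma=\frac{\sigma\sigma_*}{dp\bar\tau}=\Theta\Big(\frac{\sigma^2}{p^3\bar\tau}\Big).
\end{gather*}

\begin{lemma}\label{lem:main}
$\Phi^*=\Phi_0+\Phi_1-\gamma\cdot(\val(G)\pm o(k))$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:hard}, given Lemma~\ref{lem:main}.} The instance and the number $2\sum_iH_i\tau_i+\Phi_0+\Phi_1$ can be computed in $k^{O(1)}$ time. The clock dominates this number, so $\opt=O(H)$. By Lemmas~\ref{lem:source} and~\ref{lem:main}, there is a computable threshold that $\opt$ lies below when the formula is satisfiable, and above when it is not, in both cases by a margin of $\Omega(k\gamma)=\Omega(K_0/(p^9\bar\tau))$. Hence, a $(1+\eps)$-estimate decides satisfiability for some $\eps$ with
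\[ 1/\eps=O(M^{24}W\bar\tau p^9)=O(p^{2d+27r+169}), \qquad\text{whereas}\qquad k=\Theta(p^{(1-2/r)(d-4)}). \]
Given $\eta$, choose $r$ and then $d$ large enough that $1/\eps=O(k^{2+\eta})$. Then $(1/\eps)^{1/2-\eta}=O(k^{1-3\eta/2})=O(s^{1-\eta})$. This proves part~2 and the second statement of part~1.

All costs other than the ordering costs of the gates have a common denominator of size $k^{O(1)}$. Scale by this denominator, and take each gate's $H_b$ to be a multiple of $m_b^2$ within its allowed range. All costs become integers of magnitude $k^{O(1)}$, which proves strong NP-hardness. Finally, Lemma~\ref{lem:disc} maps this instance to a discrete one whose costs and horizon are again $k^{O(1)}$, at the price of a constant factor in $\eps$. Both parts therefore hold in discrete time as well. \qed

\subsection{Step 3: From labelings to policies}\label{subsec:complete}

We now prove the upper bound on $\Phi^*$ in Lemma~\ref{lem:main}. Let $\chi$ be an optimal labeling. We describe a cyclic pattern on the real line; adding a full order at time $0$ does not affect its long-run cost.

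\paragraph{Stiff items.} The clock orders at the integers. For $b\in\cB_j$, let $Z_b$ be the set of odd integers $z$ with $z\equiv j\pmod d$ and $p_b\mid z$. When $b=t_\theta$, we also require $z\equiv\theta\pmod3$. Then $\frac M2Z_b$ is a progression of half-integers with difference $R_b$. Gate $b$ orders along the progression with difference $\tau_b$ that contains $\frac M2Z_b+\sigma_b$. This progression lies in $\frac1{m_b}\Z$, and one in every $m_b$ of its points is an integer. The stiff items thus have no energy, and use $\nu$ joint orders per unit of time.

\paragraph{Other items.} Each remaining item $i$ receives a progression $Z_i\subseteq\Z$ with difference $2\tau_i/M$:
\begin{itemize}
\item Sponsor $g_j$ receives the multiples of $d\ell_jp_*$. Each odd one lies in $Z_*$.
\item The separator receives the multiples $z$ of $p_{t_0}p_{t_1}p_{t_2}\ell_1^{d-1}$ with $z\equiv1\pmod d$. Each odd one lies in $Z_{t_\theta}$, where $\theta=z\bmod3$.
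\item Vertex $v$ receives the multiples $z$ of $\ell_1\ell_2\prod_{b\in\cB(v)}p_b$ with $z\equiv\chi(v)\pmod3$. Each odd one lies in $Z_b$, where $b$ is the letter of $v$ in $\cB_{z\bmod d}$.
\end{itemize}
For even $z\in Z_i$, the item orders with the clock, at $\frac M2z$. For odd $z$, it orders with the indicated gate $b$, at $\frac M2z+\sigma_b$. No new joint orders are needed. Each sponsor gap has energy $U$. A $\frac1d$-fraction of the gaps of a vertex have energy $\sigma_*^2$, and the rest have energy at most $\sigma^2$. The former gaps and the separator contribute $O(k\sigma^2/(p^4\bar\tau))=o(k\gamma)$ per unit of time. So far, the excess is at most $\Phi_0+\Phi_1+o(k\gamma)$.

\paragraph{Optional orders.} Suppose that a multiple $z$ of $2d$ lies in $Z_u\cap Z_v$ for some edge $uv$. Open a joint order at $\frac M2z+\sigma_*$, and move to it the orders at $\frac M2z$ of all sponsors and vertices. Both sponsors take part, and each saves $2U$, so the net price is $\kappa=6\sigma\sigma_*$. For a vertex that takes part, both neighboring orders use gates other than $*$. It therefore saves $(4-o(1))\sigma\sigma_*$.

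If $j\ge2$ vertices take part, the net saving is $(1-o(1))(4j-6)\sigma\sigma_*$. Every subgraph of $G$ has a vertex of degree at most two, so these vertices span at most $2j-3$ edges. We thus save at least $(2-o(1))\sigma\sigma_*$ per spanned edge. An edge with equal labels is spanned once every $(1+o(1))\,2dp\bar\tau$ time units. The excess drops by at least $(1-o(1))\gamma\cdot\val(G)$, as required.

\section{Lower-Bounding Arbitrary Dynamic Policies}\label{sec:sound}

It remains to prove the lower bound on $\Phi^*$ in Lemma~\ref{lem:main}. By Lemma~\ref{lem:disc}, it suffices to consider a cyclic policy, which we extend to the real line. We may assume that its excess satisfies $\Phi\le\Phi_0+\Phi_1$, and so $\Phi\le M^3K_0$. Two technical proofs are deferred to Section~\ref{subsec:add}.

\subsection{Useful bounds on drift and coincidences}

Spread the energy of each gap uniformly along it, and let $E_i(J)$ be the energy of item $i$ in a half-open interval $J$. By averaging, there is an interval $\cW$ of length $W$ with
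\begin{equation}\label{eq:window}
K_0|S\cap\cW|+\sum_iE_i(\cW)\le\Phi W .
\end{equation}
Everything below takes place in $\cW$. The \emph{drift} $D_i(J)$ is the sum of absolute errors of those gaps of $i$ that have both ends in $J$. Thus, two orders of $i$ in $J$ that are $j$ gaps apart are at distance $j\tau_i\pm D_i(J)$.

\begin{lemma}\label{lem:rigid}
Suppose that $|J|\ge2\tau_i$ and $E_i(J)\le H_i\tau_i^2/4$. Then $i$ orders in $J$ within $2\tau_i$ of each end, its number of orders in $J$ is $|J|/\tau_i\pm(3+D_i(J)/\tau_i)$, and $D_i(J)^2\le2|J|E_i(J)/(H_i\tau_i)$.
\end{lemma}
\begin{proof}
A gap of length $\Delta$ that overlaps $J$ in length at least $2\tau_i$ would put energy at least $H_i(\Delta/2)^2\cdot2\tau_i/\Delta\ge H_i\tau_i^2$ in $J$. This gives the first claim, and the second follows from it. A gap inside $J$ has absolute error at most $\tau_i/2$, so there are at most $2|J|/\tau_i$ such gaps. Cauchy--Schwarz gives the third claim.
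\end{proof}

\begin{lemma}\label{lem:coin}
Let $\tau_i/t$ be rational with denominator $h$ in lowest terms, and let $A$ be a set whose pairwise differences are within $D'$ of $t\Z$. Number the orders of $i$ in $J$ consecutively. If $D_i(J)+D'<t/h$, then the indices of the orders in $A$ lie in one residue class modulo $h$.
\end{lemma}
\begin{proof}
For two such indices, $(j-j')\tau_i$ lies in $\frac th\Z$ and is at distance less than $t/h$ from $t\Z$. It therefore lies in $t\Z$, and so $h$ divides $j-j'$.
\end{proof}

The threshold $t/h$ is the generator of $\tau_i\Z+t\Z$. When $\tau_i$ and $t$ are the ideal gaps of two stiff items, it is at least $M^{-7}$. When $i$ is not stiff and $t\in\frac M{2m_b}\Z$ for some $b$, it is at least $M\sigma_*$; the same bound holds for $t=1$.

\subsection{Step 1: The cost of stiff items and sponsors}

\paragraph{Epochs.} Let $V(J)$ be the total drift of the stiff items in $J$. By~\eqref{eq:window}, their total energy is at most $M^3K_0W=HM^{-21}$, so Lemma~\ref{lem:rigid} applies to them. Together with Cauchy--Schwarz, for $|J|\ge2$ it gives
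\begin{equation}\label{eq:V}
V(J)^2\le\frac{M^3|J|}{H}\sum_{i\text{ stiff}}E_i(J).
\end{equation}
Split $\cW$ into \emph{epochs} of length $w=Mp^3$. By~\eqref{eq:V}, we have $V(J)\le M^{-8}$ whenever $J$ consists of one epoch or of two consecutive ones.

Orders of the clock are called \emph{ticks}. An item is \emph{anchored} in an epoch if it orders at a tick there. An epoch is \emph{regular} if:
\begin{itemize}
\item[(R1)] Every gate is anchored in it.
\item[(R2)] Each sponsor has energy at most $p^2K_0$ in it.
\item[(R3)] Both sponsors are anchored in it.
\end{itemize}
A \emph{run} is a maximal union of consecutive regular epochs.

\paragraph{Extra times.} A joint order containing no stiff item is an \emph{extra time}. An extra time $x$ is \emph{good} if $g_1$ orders at $x$, its next two orders $x'$ and $x''$ are not extra, all three lie in one run, and
\[ |x'-x-\tau_{g_1}|\le\sigma_*/p,\qquad |x''-x'-\tau_{g_1}|\le(1+1/p)\sigma_* . \]
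Other extra times are \emph{bad}. Let $X_{\good}(J)$ and $X_{\bad}(J)$ count them, and let
\[ Y(J)=K_0|S\cap J|+E_{g_1}(J)+E_{g_2}(J)-\Phi_0|J| . \]
The next two claims are proved in Section~\ref{subsec:add}.

\begin{claim}\label{clm:irregular}
Every irregular epoch $J$ satisfies $Y(J)\ge\Omega(K_0)\cdot(p+X_{\bad}(J))$.
\end{claim}

\begin{claim}\label{clm:run}
Every run $J$ satisfies
\[ Y(J)\ge\kappa X_{\good}(J)+\Omega(K_0/p^2)\cdot X_{\bad}(J)-O(BK_0)-M^5K_0V(J). \]
In addition, each non-extra sponsor order in $J$ is an order of gate $*$, or is within $M^{-8}$ of $c+\Z$ for some tick $c\in J$.
\end{claim}

\paragraph{Summing over $\cW$.} From now on, we omit the argument $\cW$. Let $I$ be the number of irregular epochs. There are at most $I+1$ runs and $B=o(p)$, so the irregular epochs absorb all but one of the $O(BK_0)$ terms. By~\eqref{eq:V}, the stiff energy is at least $M^{21}K_0V^2$, and $M^5V\le\frac12M^{21}V^2+1$. Hence,~\eqref{eq:window} yields
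\begin{equation}\label{eq:master}
(\Phi-\Phi_0)W+2pK_0\ \ge\ \sum_vE_v+\kappa X_{\good}+E_{\sep}+\Omega\Big(\frac{K_0}{p^2}\Big)(X_{\bad}+I)+\frac12M^{21}K_0V^2 .
\end{equation}
Let $L=W/\bar\tau=\frac23p^r$, so that $\gamma W=\sigma\sigma_*L/(dp)$. Since $r\ge11$, we have $pK_0=o(k\gamma W)$. The left side of~\eqref{eq:master} is at most $\Phi_1W+2pK_0=O(k\sigma^2L)=O(K_0L/p^6)$. Therefore,
\begin{equation}\label{eq:small}
X_{\bad}+I=O(L/p^4),\qquad V\le M^{-8},\qquad E_{\sep}=O(k\sigma^2L).
\end{equation}

\paragraph{The resulting structure.} There are more than $L$ epochs, so at least one is regular. Translate time so that some tick is at $0$. By~\eqref{eq:small}, all ticks are within $M^{-8}$ of $\Z$, and all orders of gate $b$ are within $M^{-8}$ of a progression
\[ A_b=a_b+\tau_b\Z\subseteq\tfrac1{m_b}\Z,\qquad\text{where }a_b\in\Z . \]
Let $x$ be a good time. By Claim~\ref{clm:run}, each of $x'$ and $x''$ is within $2M^{-8}$ of $\Z$ or of $A_*$. They cannot be near the same one of these sets, since $\tau_{g_1}$ is an odd multiple of $\frac12$ and of $\frac12\tau_*\ge M\sigma_*$. If $x''$ is near $A_*$, then $x$ is within $2\sigma_*$ of $A_*$. Otherwise, we call $x$ a \emph{pivot}, and in this case
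\begin{equation}\label{eq:pivot}
x\text{ is within }(1+o(1))\sigma_*\text{ of }\Z,\text{ and within }\sigma_*\text{ of }A_*-\tau_{g_1}.
\end{equation}

\subsection{Step 2: Extracting a labeling}

A vertex item or the separator is \emph{steady} if $E_i\le H_iL\sigma^2p^5$. The separator is steady by~\eqref{eq:small}. By Lemma~\ref{lem:rigid}, a steady item has $W/\tau_i\pm O(1)=\Theta(L)$ orders, and its drift is
\[ O(L\sigma p^{5/2})\le\zeta,\qquad\text{where }\zeta=M\sigma_*/p . \]
We say that the clock \emph{serves} the ticks and the pivots. Each gate serves the times of its own orders, and gate $*$ also serves the good times that are not pivots. Every joint order that is not bad is then served by some stiff item, and lies within $2\sigma_*$ of the corresponding set $\Z$ or $A_b$. The \emph{own gates} of a vertex $v$ are those in $\cB(v)$, and the own gates of the separator are $t_0,t_1,t_2$.

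\begin{lemma}\label{lem:cover}
The orders of a steady item $i$ can be numbered consecutively as $x_j=y_i+j\tau_i+e_j$, with $y_i\in\Z$ and $|e_j|\le2\zeta$, so that the clock serves only even indices. Each own gate serves at least one index, and only indices in a single odd class modulo $2d$ (modulo $6$ for the separator). Different own gates have different classes.
\end{lemma}
\begin{proof}
Consider a vertex $v$. The denominator of $\tau_v$ is $2$. The denominator of $\tau_v/\tau_b$ is $2d$ for an own gate, and $2dp_b$ for any other gate. Since $\zeta+4\sigma_*<M\sigma_*$, Lemma~\ref{lem:coin} confines the indices served by each stiff item to one class modulo the corresponding denominator. The other gates and the bad times thus account for $O(BL/p+L/p^4)=o(L)$ indices.

Each of the $2d$ classes modulo $2d$ has $\Omega(L)$ indices, so it contains one served by the clock or by an own gate. The clock can reach only the $d$ classes of one parity, and each of the $d$ own gates can reach only one class. Hence, they partition the classes. We give index $0$ to an order served by the clock, and let $y_v$ be the integer nearest to it.

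For the separator, the denominators are $2$ for the clock, $6$ for each of its three own gates, and $2p_b$ for the others. The same argument applies modulo $6$.
\end{proof}

\begin{lemma}\label{lem:label}
At most $\val(G)$ edges $uv$ have both ends steady and $y_u\equiv y_v\pmod{3M}$.
\end{lemma}
\begin{proof}
Suppose that gate $b=t_\theta$ serves index $j$ of a steady item $i$. Then $y_i+j\tau_i$ is within $O(\zeta)$ of $a_b+\tau_b\Z$. Multiply by $2m_b$, and recall that $3M\mid R_b$, that $m_b\equiv\mu\pmod{3M}$, and that $m_b\zeta=o(M)$. We obtain
\[ 2\mu a_{t_\theta}\equiv2\mu y_i+\mu j\cdot2\tau_i+o(M)\pmod{3M}. \]
For the separator, $\mu\cdot2\tau_i\equiv\pm M$, and by Lemma~\ref{lem:cover} the three gates serve indices that are distinct modulo $3$. Hence, the three numbers $2\mu a_{t_\theta}$ are at pairwise distance at least $M-o(M)$ modulo $3M$. For a steady terminal $v$ of type $\theta$, we have $2\tau_v\equiv0$, and so $2\mu y_v\equiv2\mu a_{t_\theta}+o(M)$.

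It follows that steady terminals of different types have different values of $y_v\bmod3M$. There is thus a labeling in which all steady vertices with the same value get the same label.
\end{proof}

\subsection{Step 3: Bounding the savings}

\begin{lemma}\label{lem:energy}
If a steady vertex $v$ orders at $\pi_v$ pivots, then
\[ E_v\ge\Big(1-\frac1d\Big)\frac{\sigma^2W}{\tau_v}-(4+o(1))\sigma\sigma_*\pi_v-o(\gamma W). \]
\end{lemma}
\begin{proof}
The gap from $x_j$ to $x_{j+1}$ has energy $(e_{j+1}-e_j)^2$. Discard the gaps that have an end at a bad time or in the class of gate $*$. At least $(1-\frac1d)W/\tau_v-O(L/p^4)$ gaps remain.

Let $x_j$ be an end of a remaining gap. If it is a pivot, then $j$ is even, and $|e_j|\le(1+o(1))\sigma_*$ by~\eqref{eq:pivot}. Otherwise, it is a tick or an order of a gate other than $*$, so it is within $M^{-8}$ of $2\sigma_b\Z$ for some $b\ne*$. Now, $y_v+j\tau_v\in\frac j2+\Z$, and $\frac12$ is an odd multiple of $\sigma_b$. Hence, $e_j=z\sigma_b\pm M^{-8}$ for an integer $z\equiv j\pmod2$. By~\eqref{eq:sigma} and $|e_j|\le2\zeta$, this gives $e_j=z\sigma\pm O(\sigma_*/p^2)$.

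A remaining gap therefore has energy at least $\sigma^2-(2+o(1))\sigma\sigma_*$ if one of its ends is a pivot, and at least $\sigma^2-O(\sigma\sigma_*/p^2)$ otherwise. The lemma follows, since $\sigma^2L/p^4$ and $\sigma\sigma_*L/p^2$ are both $o(\gamma W)$.
\end{proof}

\begin{lemma}\label{lem:share}
Let $v$ be a steady vertex.
\begin{enumerate}
\item A steady vertex $u\ne v$ with $\dist(u,v)=h<r$ shares at most $(1+o(1))L/(2dp^h)$ pivots with $v$. It shares none unless $y_u\equiv y_v\pmod{3M}$.
\item Only $O(L/p^2)$ pivots are shared by $v$ and some steady vertex $u$ with $\dist(u,v)\ge r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integer nearest to a shared pivot equals both $y_v+j\tau_v$ and $y_u+j'\tau_u$, with $j$ and $j'$ even. Since $2\tau_u$ and $2\tau_v$ are multiples of $3M$, we get $y_u\equiv y_v\pmod{3M}$. If two shared pivots have indices $j_1$ and $j_2$ in the schedule of $v$, then $(j_1-j_2)\tau_v\in\tau_u\Z$. Thus, $j_1-j_2$ is divisible by $p_b$ for all $b\in\cB(u)\setminus\cB(v)$. It is also divisible by $2d$, by Lemma~\ref{lem:coin} and the second part of~\eqref{eq:pivot}. As $v$ has $(1+o(1))L$ orders and $L/p^h\to\infty$, part~1 follows.

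For part~2, let $b\in\cB(u)$. Gate $b$ serves some order of $u$, and $\tau_u\in\frac{\tau_b}{2d}\Z$. Hence, every order of $u$ is within $2\zeta$ of $a_b+\frac{\tau_b}{2d}\Z$. If $b\notin\cB(v)$, apply Lemma~\ref{lem:coin} with $t=\frac{\tau_b}{2d}\in\frac M{2m_b}\Z$. It confines the orders of $v$ that are this close to one class of indices modulo $p_b$, which does not depend on $u$. A pivot counted in part~2 satisfies these congruences for $r$ different gates. By the Chinese remainder theorem, there are at most $\binom Br\cdot O(L/p^r+1)=O(q^r)=O(L/p^2)$ such pivots.
\end{proof}

\paragraph{Completing the proof of Lemma~\ref{lem:main}.} A vertex that is not steady has $E_v\ge\sigma^2W/\tau_v$. Let $n_x$ be the number of steady vertices that order at pivot $x$. By~\eqref{eq:master}, Lemma~\ref{lem:energy}, and $\kappa=6\sigma\sigma_*$,
\[ (\Phi_0+\Phi_1-\Phi)W\le\sigma\sigma_*\sum_{x\text{ pivot}}\big((4+o(1))n_x-6\big)+o(k\gamma W). \]
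Among these $n_x$ vertices, let $n'_x$ count those that are at distance less than $r$ from all the others. By Lemma~\ref{lem:share}(2), replacing $n_x$ by $n'_x$ changes the right side by $O(k\sigma\sigma_*L/p^2)=o(k\gamma W)$. Every integer $j\ge0$ satisfies $(4+o(1))j-6\le(2+o(1))\binom j2$. Indeed, the left side is negative for $j\le1$, and $2\binom j2-(4j-6)=(j-2)(j-3)\ge0$. Counting pairs by Lemma~\ref{lem:share}(1), we get
\[ (\Phi_0+\Phi_1-\Phi)W\le(1+o(1))\frac{\sigma\sigma_*L}{d}\sum_{\{u,v\}}p^{-\dist(u,v)}+o(k\gamma W), \]
where the sum ranges over pairs of steady vertices with $y_u\equiv y_v\pmod{3M}$. By Lemmas~\ref{lem:words} and~\ref{lem:label}, this sum is at most $(\val(G)+o(k))/p$. Hence, $\Phi\ge\Phi_0+\Phi_1-\gamma\cdot(\val(G)+o(k))$. \qed

\subsection{Additional proofs}\label{subsec:add}

\paragraph{Three local observations.} Let $J'$ consist of one epoch or of two consecutive ones, so that $V(J')\le M^{-8}$, and let $c$ be a tick in $J'$.
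\begin{itemize}
\item[(O1)] The ticks in $J'$ are within $V(J')$ of $c+\Z$, and the orders of an anchored gate $b$ are within $V(J')$ of $c+\frac1{m_b}\Z$. Two such lattices meet only in $c+\Z$, and their distinct points are at least $M^{-7}$ apart. Hence, an order that $b$ shares with the clock or with another anchored gate is within $M^{-8}$ of $c+\Z$. By Lemma~\ref{lem:coin}, such orders are at least $m_b$ gaps apart.
\item[(O2)] The ideal gap of a sponsor is at distance $\sigma_*$ from $\frac1{m_*}\Z$. Hence, a sponsor gap with both ends within $V(J')$ of $c+\frac1{m_*}\Z$ has energy at least $U-4UV(J')/\sigma_*$.
\item[(O3)] Suppose that (R2) holds in the epochs of $J'$. By Lemma~\ref{lem:rigid}, each sponsor $g$ has drift $O(p^{3/2}\sigma_*)=o(\sigma)$ in $J'$, and has $|J'|/\tau_g\pm O(1)=\Theta(p)$ orders there. By Lemma~\ref{lem:coin}, orders shared by the two sponsors are at least $p$ gaps apart.
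\end{itemize}

\paragraph{Proof of Claim~\ref{clm:irregular}.} All extra times in $J$ are bad. Gate $b$ has $w/\tau_b\pm O(1)$ orders in $J$. For $b'\ne b$, the denominator of $\tau_b/\tau_{b'}$ is at least $m_bp$. By Lemma~\ref{lem:coin}, these two gates share $O(w/(R_bp))=O(p)$ orders.

An unanchored gate $b$ thus has at least $w/\tau_b-O(Bp)$ orders that it shares with no stiff item. This exceeds its contribution to $\nu w$ by $w/R_b-O(Bp)=\Omega(p^2)$. By (O1), an anchored gate has at least $(1-1/m_b)w/\tau_b-O(1)$ orders that it shares with neither the clock nor another anchored gate. If $a$ gates are unanchored, the stiff items therefore use at least $\nu w-O(B)+\Omega(p^2)a$ joint orders. The sponsor terms in $\Phi_0w$ are $O(pK_0)$, and so
\begin{equation}\label{eq:crude}
Y(J)\ge K_0\big(X_{\bad}(J)-O(p)+\Omega(p^2)a\big)+E_{g_1}(J)+E_{g_2}(J).
\end{equation}
It suffices to show that $Y(J)\ge\Omega(pK_0)$, since a convex combination of this bound and~\eqref{eq:crude} proves the claim. If (R1) or (R2) fails, this follows from~\eqref{eq:crude}.

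Suppose that only (R3) fails. Let $F_g$ be the energy of sponsor $g$ in $J$, plus $K_0$ for each extra time in $J$ at which it orders. By (O3), only $O(1)$ times are counted for both sponsors, so
\[ Y(J)\ge\sum_g\big(F_g-Uw/\tau_g\big)-O(BK_0). \]
The denominator of $\tau_g/\tau_b$ is $2$ for $b=*$, and is at least $p$ otherwise. By (O3) and Lemma~\ref{lem:coin}, sponsor $g$ shares at most every second order with gate $*$, and $O(B)=o(p)$ orders with all other gates together. Apart from $o(p)$ exceptions, each of its gaps thus has an extra end, or has energy at least $(1-o(1))U$ by (O2). As $K_0>2U$, we get $F_g\ge(1-o(1))Uw/\tau_g$ for both sponsors. For an unanchored sponsor, at least a $(\frac12-o(1))$-fraction of the orders are extra. As $K_0>4U$, it has $F_g\ge(2-o(1))Uw/\tau_g$. Hence, $Y(J)\ge\Omega(pK_0)$. \qed

\paragraph{Proof of Claim~\ref{clm:run}: Counting orders.} Any $m_b$ successive gaps of gate $b$ in the run $J$ lie within two consecutive epochs. By (O1) and Lemma~\ref{lem:rigid}, the stiff items therefore use at least
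\begin{equation}\label{eq:stiffcount}
\nu|J|-O(B)-M^3V(J)
\end{equation}
joint orders in $J$.

Let $J'\subseteq J$ and $c$ be as in the three observations. By (R3) and (O3), every sponsor order in $J'$ is within $o(\sigma)$ of $c+\frac12\Z$. For $b\ne*$, the only points of $c+\frac1{m_b}\Z$ this close to $c+\frac12\Z$ are those of $c+\Z$. Hence, a non-extra sponsor order is an order of $*$ or is within $V(J')$ of $c+\Z$. This proves the second statement of the claim. It also shows that (O2) applies to every sponsor gap in $J$ with no extra end.

To count sponsor gaps, number the ticks $c_j$ in $J$ consecutively. Define the \emph{reading} of a sponsor order $x$ as $j+(x-c_j)$, rounded to the nearest multiple of $\frac12$. Here, $c_j$ is any tick in the same or an adjacent epoch of $J$; the choice does not matter. By (O3), successive orders of sponsor $g$ have readings exactly $\tau_g$ apart. The difference between the readings of its first and last orders is within $V(J)+1$ of the time between them, which is at least $|J|-4\tau_g$. Therefore,
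\begin{equation}\label{eq:sponsorcount}
\text{sponsor }g\text{ has at least }(|J|-V(J))/\tau_g-5\text{ gaps with both ends in }J.
\end{equation}

\paragraph{Proof of Claim~\ref{clm:run}: Charging.} Each extra time costs $\kappa+4U$. We set $\kappa$ aside, and pass $U$ to each sponsor gap that has an end at this time. There are at most four such gaps. Unless both sponsors order at this time, it keeps a surplus of at least $2U$.

Counting its energy, every sponsor gap in $J$ now holds at least $U-4UV(J')/\sigma_*$, where $J'$ consists of the epochs containing its ends. Each epoch meets $O(p)$ sponsor gaps, so the total shortfall from $U$ per gap is $O(pUV(J)/\sigma_*)=O(M^4K_0V(J))$.

Let $x$ be a bad time in $J$, other than the last two orders of $g_1$ there. One of the following holds:
\begin{itemize}
\item At most one sponsor orders at $x$. Then $x$ has a surplus of at least $2U$.
\item Both sponsors order at $x$, and $x'$ or $x''$ is extra. By (O3), $g_2$ does not order at that time, which then has a surplus of $2U$.
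\item The gap of $g_1$ from $x$ to $x'$ has absolute error above $\sigma_*/p$. It received $U$ from $x$, so it holds at least $U+U/p^2$.
\item The gap of $g_1$ from $x'$ to $x''$ has absolute error above $(1+1/p)\sigma_*$. It then holds at least $U+2U/p$.
\end{itemize}
Each surplus is used by at most three bad times, so the total surplus is $\Omega(U/p^2)\cdot(X_{\bad}(J)-2)$. Combining this with~\eqref{eq:stiffcount},~\eqref{eq:sponsorcount}, and the amounts set aside gives the stated bound on $Y(J)$. \qed

\section{Concluding Remarks}

\paragraph{Lower-order terms?} Under the Satisfiability Hypothesis, the best possible dependence on the accuracy is $2^{(1/\eps)^{1/2\pm o(1)}}$. Our algorithm has two logarithmic factors in its exponent. One comes from the range of moderate ratios, and the other from recording the latest order of each group. We do not know whether either is needed.

\paragraph{Exact optimization?} Our reduction uses a growing number of items. It leaves open the exact complexity of the continuous-time problem for fixed $n$, and it does not say whether optimal dynamic policies have short descriptions.

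\paragraph{Nearby models?} The proof of Lemma~\ref{lem:fuse} uses only one feature of the model: once the shared decisions are fixed, every item minimizes $K_iN+H_iQ$ over a common set of nonnegative pairs $(N,Q)$. In one-warehouse multi-retailer systems, a retailer has a third cost parameter. It would be interesting to find the right number of groups in that setting.

\end{document}
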